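\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\sT}{\mathsf{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
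\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Recovering admissible representations from the \'etale hull of the Schneider--Vign\'eras module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a finite extension of $\Qp$, with minimal parabolic subgroup $B$, and let $\pi$ be a smooth $p$-power torsion representation of $G$. We extend the \'etale hull of the Schneider--Vign\'eras module of $\pi$ to a $G$-equivariant sheaf $\fY_\pi$ on $G/B$. The map of Erd\'elyi and Z\'abr\'adi factors through a natural map $\beta_\pi\colon\pi^\vee\to\fY_\pi(G/B)$. We show that $\beta_\pi$ is injective for every admissible $\pi$, with no irreducibility or nonvanishing assumption. Its image is the module of all bounded sections unless $\pi$ has a subquotient in an explicit list, and we compute the cokernel for every irreducible admissible $\pi$. When the Dynkin diagram is connected we give a necessary and sufficient condition for surjectivity for all admissible $\pi$ of finite length.
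\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations}

Let $F/\Qp$ be finite and let $G$ be the group of $F$-points of a connected reductive group. Fix a maximal split torus $S$, its centralizer $T$, and opposite minimal parabolic subgroups $B=TN$ and $\overline B=T\overline N$. We write $\Phi_+\supseteq\Delta$ for the positive nondivisible roots and the simple roots, and $N_\gamma$ for the root group of $\gamma$. The standard parabolic subgroup attached to $J\subseteq\Delta$ is $P_J=L_JU_J$.

The Weyl group is $\cW$, with simple reflections $r_\alpha$, length $\ell$ and Bruhat order $\leq$. The subgroup generated by the reflections in $J$ is $\cW_J$, its longest element is $w_J$, and $w_0=w_\Delta$. We use the same letter for an element of $\cW$ and a representative in $G$, and put
\[
\Des(w)=\{\alpha\in\Delta\mid w\alpha<0\},\quad \Inv(w)=\{\gamma\in\Phi_+\mid w^{-1}\gamma<0\},\quad N_w=N\cap wNw^{-1}.
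\]

Let $I$ be the Iwahori subgroup of an alcove in the apartment of $S$ and $I_1$ its pro-$p$ radical. Put $N_0=I_1\cap N$, $T_+=\{t\in T\mid tN_0t^{-1}\subseteq N_0\}$ and $B_+=N_0T_+$. Let $s=\xi(p)$ for a strictly dominant cocharacter $\xi$ of $S$, and put $N^{(m)}=s^mN_0s^{-m}$. The point $x_0=w_0B$ of $G/B$ has stabilizer $\overline B$. We put $\cC=Nx_0$ and $\cC_0=N_0x_0=I_1x_0$. The translates $g\cC_0$ will be called \emph{boxes}. They form a basis of the topology of $G/B$.

Let $o$ be the ring of integers of a finite extension of $\Qp$, with residue field $k$. A \emph{representation} is always a smooth representation on a torsion $o$-module, and $(\cdot)^\vee$ is the Pontryagin dual. A representation of $G$ is admissible if its dual is finitely generated over the Iwasawa algebra $\Lambda(G_1)=o[[G_1]]$ of one, hence any, compact open subgroup $G_1$. It is locally admissible if it is a union of admissible subrepresentations. Since $\Lambda(G_1)$ is noetherian, admissible representations are artinian over $G_1$, and their subquotients are admissible.

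\subsection{General overview}

To an admissible representation $\pi$ of $\GL_2(\Qp)$ of finite length with a central character, Colmez attaches a $(\varphi,\Gamma)$-module $D$ and an equivariant sheaf on $\mathbb{P}^1(\Qp)$. He then recovers $\pi^\vee$, up to finite modules, as a compact module $D^\natural\boxtimes\mathbb{P}^1$ of global sections (\S IV.4 in \cite{C}).

For $\Qp$-split groups with connected centre, the functor $\pi\mapsto D$ was generalized by Schneider and Vign\'eras \cite{SV} and by Breuil \cite{Br}, and the sheaf by Schneider, Vign\'eras and Z\'abr\'adi \cite{SVZ}. Erd\'elyi and Z\'abr\'adi \cite{EZ} introduced the \'etale hull $\widetilde{D_{SV}}(\pi)$ of the Schneider--Vign\'eras module $D_{SV}(\pi)$. From a completed localization of it, depending on a simple root $\alpha$, they built a sheaf $\fY_{\alpha,\pi}$ on $G/B$. Their main result (Thm.\ 4.17 in \cite{EZ}) is a natural map $\pi^\vee\to\fY_{\alpha,\pi}(G/B)$ for admissible $\pi$ of finite length. It is injective if $\pi$ is irreducible and a variant $D^\vee_{\xi,\ell_\alpha}(\pi)$ of Breuil's module is nonzero.

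Z\'abr\'adi \cite{Z} later constructed such sheaves and maps for all smooth $\pi$ from his multivariable functor $D^\vee_\Delta$. Jakov\'ac and Z\'abr\'adi \cite{JZ} used them to show that $D^\vee_\Delta$ distinguishes those irreducible representations of $\GL_n(\Qp)$ on which it does not vanish. Injectivity in these results always depends on a nonvanishing hypothesis. This hypothesis already fails for the trivial representation. The one in \cite{EZ} fails for every supercuspidal representation as soon as $|\Delta|\geq2$ (see the remark in section \ref{recall}). An unconditional theorem therefore needs a larger sheaf.

\subsection{Summary of our results}

In section \ref{sheafsec} we show that $\widetilde{D_{SV}}(\pi)$ itself, without any localization, is the module of sections on $\cC_0$ of a $G$-equivariant sheaf $\fY_\pi$. It comes with a natural map $\beta_\pi\colon\pi^\vee\to\fY_\pi(G/B)$ through which the maps of \cite{EZ} and \cite{Z} factor. Let $\fY_\pi(G/B)^b$ be the module of \emph{bounded} sections, i.e.\ of those whose $G$-orbit has relatively compact restriction to $\cC_0$. For $A\subseteq\Delta$ let
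\[
V_A=C^\infty(G/P_{\Delta\setminus A},k)\Big/\sum_{\alpha\in A}C^\infty(G/P_{(\Delta\setminus A)\cup\{\alpha\}},k)
\]
be the generalized Steinberg representation. Thus $V_\emptyset$ is trivial and $V_\Delta$ is the Steinberg representation. We prove the following for arbitrary $F$ and $G$.

\begin{enumerate}[(1)]
\item For \emph{every} locally admissible $\pi$ the map $\beta_\pi$ is a closed embedding into $\fY_\pi(G/B)^b$ (Thm.\ \ref{inj}).
\item It is an isomorphism $\pi^\vee\cong\fY_\pi(G/B)^b$ if no irreducible subquotient of $\pi$ is \emph{exceptional} in the sense of Definition \ref{exc} (Thm.\ \ref{main}). For irreducible $\pi$ this condition is also necessary, and we compute $\fY_\pi(G/B)^b$ in all cases (Thm.\ \ref{irr}).
\item Let $\Delta$ be connected. Up to twist, the exceptional representations are then the $V_A$ where $A=\Delta$, or $|A|=1$, or $\Delta$ is of type $\mathsf A$ and $A$ is a segment containing an end of the diagram. An admissible $\pi$ of finite length satisfies $\pi^\vee\cong\fY_\pi(G/B)^b$ via $\beta_\pi$ if and only if it has no exceptional quotient and no nonzero map to a twist of $C^\infty(G/B,k)/k$ (Thm.\ \ref{finlen}).
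\end{enumerate}

For example, up to twist $\GL_n(F)$ has exactly $3n-6$ exceptional representations when $n\geq3$. We make no finiteness claim about $\widetilde{D_{SV}}(\pi)$, and our results do not imply the nonvanishing of its localizations.

The construction of $\fY_\pi$ uses the computation behind Prop.\ 4.16 in \cite{EZ}. As in \cite{Z}, the action on the sheaf is taken from the action on $\pi$. Injectivity holds because $\pi$ has a smallest generating $B_+$-subrepresentation, which Erd\'elyi \cite{Er} had shown for irreducible principal series of $\GL_n$.

Most of the work concerns the image. We reduce it to the question which $B$-equivariant maps out of $\pi$ are $G$-equivariant. For irreducible representations of $\GL_2(F)$ this question was answered by Pa\v sk\=unas \cite{P}; see also \cite{X} for $U(2,1)$ and \cite{V1} for the restriction of principal series to $B$. The use of the kernel of a Hecke operator in section \ref{anord} goes back to \cite{P}.

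\section{A $G$-equivariant sheaf attached to $D_{SV}(\pi)$}\label{sheafsec}

\subsection{The sheaf $\fY_\pi$ and the map $\beta_\pi$}

A $B_+$-stable submodule $W$ of a representation $\pi$ of $B$ is \emph{generating} if $\pi=\bigcup_m s^{-m}W$. The set $\mathcal B_+(\pi)$ of these submodules is closed under finite intersections. Following \cite{SV} we put
\[
D=D_{SV}(\pi)=\varinjlim_{W\in\mathcal B_+(\pi)}W^\vee=\pi^\vee/\cK,\qquad \cK=\bigcup_{W\in\mathcal B_+(\pi)}W^\perp .
\]
For $t\in T_+$ the action of $t^{-1}$ on $\pi^\vee$ induces an operator $\psi_t$ on $D$. Let $\varphi_t$ denote conjugation by $t$ on $\Lambda(N_0)$. The \'etale hull (\S 2.3 in \cite{EZ}) is
\[
\widetilde{D_{SV}}(\pi)=\varinjlim_m D_m,\qquad D_m=\Lambda(N_0)\otimes_{\Lambda(N_0),\varphi_{s^m}}D=\bigoplus_{u\in N_0/N^{(m)}}u\otimes D,
\]
with transition maps induced by $d\mapsto\sum_{u\in N_0/N^{(1)}}u\otimes\psi_s(u^{-1}d)$.

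Put $G_+=\{g\in G\mid g\cC_0\subseteq\cC_0\}$. For $g\in G_+$ and $u\in N_0$ write $gu=n(g,u)t(g,u)\overline n(g,u)$ with factors in $N_0$, $T$ and $\overline N$. These factors are continuous in $(g,u)$. Let $\Omega\subseteq G_+$ be compact and let $V$ be a finite subset of a representation of $G$. For $m$ large and all $t\in s^mT_+$ the set $t^{-1}\overline n(\Omega,N_0)t$ fixes $V$ pointwise, so that
\begin{equation}\label{basic}
gutv=n(g,u)t(g,u)tv\qquad(g\in\Omega,\ u\in N_0,\ t\in s^mT_+,\ v\in V).
\end{equation}

\begin{pro}\label{sheaf}
For every representation $\pi$ of $G$ there are a $G$-equivariant sheaf $\fY_\pi$ on $G/B$ and a $G$-equivariant map $\beta_\pi\colon\pi^\vee\to\fY_\pi(G/B)$, both natural in $\pi$, with the following properties.
\begin{enumerate}[$a)$]
\item We have $\fY_\pi(\cC_0)=\widetilde{D_{SV}}(\pi)$, and $\res_{\cC_0}\circ\beta_\pi$ is the natural map.
\item Let $\mathfrak Z$ be a $G$-equivariant sheaf and $\beta'\colon\pi^\vee\to\mathfrak Z(G/B)$ an equivariant map such that $\res_{\cC_0}\circ\beta'$ factors through $D_{SV}(\pi)$. Then there is a unique equivariant morphism $\fY_\pi\to\mathfrak Z$ carrying $\beta_\pi$ to $\beta'$.
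\end{enumerate}
\end{pro}
\begin{proof}
Let $g\in G_+$ and $W\in\mathcal B_+(\pi)$, and choose $c$ with $s^ct(g,N_0)\subseteq T_+$. For $v\in\pi$ take $m(v)$ so large that \eqref{basic} holds and $s^{m(v)-c}v\in W$. The span $W'$ of all the sets $B_+s^{m(v)}v$ is generating, and $gW'\subseteq W$. Hence $\cK\subseteq g\cK$.

It follows that $g\cC_0\mapsto\pi^\vee/g\cK$ is a well-defined $G$-equivariant presheaf on the basis of boxes. Let $\fY_\pi$ be the associated sheaf. It is a quotient of the constant sheaf with fibre $\pi^\vee$, and this defines $\beta_\pi$. Naturality holds because preimages of generating submodules are generating. In $b)$ the map $\res_{g\cC_0}\circ\beta'$ kills $g\cK$ for all $g$, which gives the morphism and its uniqueness.

Every open cover of $\cC_0$ is refined by the partition into the boxes $us^m\cC_0$, $u\in N_0/N^{(m)}$, for large $m$. Therefore $\fY_\pi(\cC_0)=\varinjlim_m\bigoplus_u\pi^\vee/us^m\cK$. The maps $(\mu_u)_u\mapsto\sum_uu\otimes s^{-m}u^{-1}\mu_u$ identify this direct system with $(D_m)_m$.
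\end{proof}

As for any equivariant sheaf, $\fY_\pi(\cC_0)$ is an \'etale $T_+$-module: $\varphi_t$ is the action of $t$ followed by extension by zero, and $\psi_t=t^{-1}\circ\res_{t\cC_0}$. The map $D\to\fY_\pi(\cC_0)$ commutes with every $\psi_t$, so this is the structure on the hull considered in \cite{EZ}. The maps of \cite{EZ} and \cite{Z} satisfy the hypothesis of $b)$ by construction.

\subsection{The smallest generating subrepresentation}

Let $\rho$ be a representation of $B$. For a finite subset $V\subseteq\rho$ let $W_m(V)$ be the span of $\bigcup_{j\geq m}N_0s^jV$. We call $\rho$ \emph{tight} if for each $V$ the decreasing sequence $W_m(V)$ becomes constant. In that case we denote its final value by $W_\infty(V)$ and put $W_\rho=\sum_VW_\infty(V)$. Subrepresentations and quotients of tight representations are tight.

We have $tW_m(V)\subseteq W_m(tV)$ for $t\in T_+$, and $s^mV\subseteq W_\infty(V)$ for large $m$. So $W_\rho$ is generating. Any generating submodule contains $W_m(V)$ for large $m$, so $W_\rho$ is the smallest element of $\mathcal B_+(\rho)$. Since $W_{j+m}(V)$ is the span of $N_0s^mW_j(V)$, we also have
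\begin{equation}\label{self}
W_\rho=\sum_{u\in N_0/N^{(m)}}us^mW_\rho\qquad(m\geq0).
\end{equation}

\begin{pro}\label{tight}
Every locally admissible representation $\pi$ of $G$ is tight. In particular $D_{SV}(\pi)=W_\pi^\vee$ is compact and Hausdorff.
\end{pro}
\begin{proof}
Fix $V$. As $t(1,u)=1$, there is an open subgroup $G_1\leq I_1$ such that $t(G_1,N_0)$ fixes $V$ pointwise. By \eqref{basic} the modules $W_m(V)$ are $G_1$-stable for large $m$. They lie in the admissible representation generated by $V$, which is artinian over $G_1$.
\end{proof}

\begin{lem}\label{cosheaf}
Let $\rho$ be a tight $B$-subrepresentation of a representation $\Pi$ of $G$.
\begin{enumerate}[$a)$]
\item The module $W_\rho$ is $G_+$-stable. If $f$ is a $B$-equivariant map from $\rho$ to a representation of $G$, then $f$ commutes with $G_+$ on $W_\rho$.
\item For $U\subseteq G/B$ open put $\rho(U)=\sum_{g\cC_0\subseteq U}gW_\rho\subseteq\Pi$. Then
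\[
\rho(\cC_0)=W_\rho,\qquad\rho(\cC)=\rho,\qquad\rho(gU)=g\rho(U),\qquad\rho\Big(\bigcup_iU_i\Big)=\sum_i\rho(U_i).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $g\in G_+$, let $V\subseteq\rho$ be finite, and put $V'=t(g,N_0)V$, which is again finite. Apply \eqref{basic} to $V$ and to $f(V)$. Since $s$ is central in $T$, for large $m$ we obtain $gW_m(V)\subseteq W_m(V')$, and $fg=gf$ on $W_m(V)$. This proves $a)$, and with it $\rho(\cC_0)=W_\rho$. The third identity is clear. The second follows because each box in $\cC$ lies in some $s^{-m}\cC_0$. Finally, if $g\cC_0\subseteq\bigcup U_i$, then for large $m$ each $gus^m\cC_0$ lies in some $U_i$. So the last identity follows from \eqref{self}.
\end{proof}

\subsection{Bounded sections}

Let $\pi$ be locally admissible. The presheaf defining $\fY_\pi$ is now $U\mapsto\pi(U)^\vee$, and $\pi(U)^\vee\to\fY_\pi(U)$ is injective for each box $U$ by Lemma \ref{cosheaf}. Thus $\widetilde{D_{SV}}(\pi)$ is the increasing union of the compact modules $D_m$. We give it the inductive limit topology. A section $y\in\fY_\pi(G/B)$ is \emph{bounded} if $\res_{\cC_0}(Gy)$ is relatively compact, that is, contained in some $D_m$. In this case
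\[
\res_{\cC_0}(gy)=\psi_s^m(\res_{\cC_0}(s^mgy))\in\psi_s^m(D_m)=D\qquad(g\in G).
\]
Hence a bounded section is the same as a compatible family of linear forms on the modules $\pi(U)$, where $U$ runs over the boxes. In other words
\begin{equation}\label{hat}
\fY_\pi(G/B)^b=\widehat\pi^\vee,\qquad\text{where }\widehat\pi=\operatorname*{colim}_{U}\pi(U).
\end{equation}
The colimit is over the boxes ordered by inclusion; it is not filtered. The group $G$ acts smoothly on $\widehat\pi$, as boxes have open stabilizers. We give $\fY_\pi(G/B)^b$ the compact topology of $\widehat\pi^\vee$, which is the coarsest one making all the maps $\res_{\cC_0}\circ g$ continuous.

\begin{thm}\label{inj}
Let $\pi$ be locally admissible. Then $\beta_\pi$ is a closed embedding of $\pi^\vee$ into $\fY_\pi(G/B)^b$. It is dual to a surjection $\epsilon\colon\widehat\pi\to\pi$ which has a natural $B$-equivariant section $\iota$. For every representation $\Pi$ of $G$, composition with $\iota$ is a bijection
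\begin{equation}\label{univ}
\Hom_G(\widehat\pi,\Pi)\overset{\sim}{\longrightarrow}\Hom_B(\pi,\Pi).
\end{equation}
\end{thm}
\begin{proof}
The inclusions $\pi(U)\subseteq\pi$ induce $\epsilon$, and $\beta_\pi=\epsilon^\vee$ by definition. The boxes contained in $\cC$ form a $B$-stable directed set, over which the colimit is $\pi(\cC)=\pi$. This gives $\iota$ with $\epsilon\iota=\mathrm{id}$, and proves the first two assertions.

The image of $\iota$ generates $\widehat\pi$ under $G$, so \eqref{univ} is injective. Given $f\in\Hom_B(\pi,\Pi)$, the maps $gfg^{-1}\colon\pi(g\cC_0)\to\Pi$ are well defined and compatible by Lemma \ref{cosheaf} $a)$. They define a $G$-equivariant map on $\widehat\pi$ whose composite with $\iota$ is $f$.
\end{proof}

We put $\kappa(\pi)=\Ker(\epsilon)$. The cokernel of $\beta_\pi$ in the bounded sections is $\kappa(\pi)^\vee$, and the rest of the paper is concerned with it.

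\begin{rem}
Injectivity fails for general smooth representations when $\Delta\neq\emptyset$. Take $\pi=k[G/I_1]$ and a coset $c\in G/I_1$. The cosets $c'$ with $c\notin B_+c'$ span a generating submodule. So the coefficient of $c$, viewed as a linear form, lies in $\cK$ together with all its translates, and $\beta_\pi$ kills it.
\end{rem}

\section{Irreducible representations}

In this section all representations are over $k$. This loses nothing in \eqref{univ}, since $\widehat\pi$ is a $k$-vector space when $\pi$ is one.

\subsection{Ordinary parts and the classification}\label{recall}

We realize $\Ind_P^G\sigma$ on functions satisfying $f(gh)=h^{-1}f(g)$ for $h\in P$, with $G$ acting by left translation. Let $P=LU$ be a parabolic subgroup with opposite $\overline P$. We use the following facts from \S\S 3.1, 3.3, 4.2 and Thm.\ 4.4.6 in \cite{Em}.

\begin{enumerate}[(O1)]
\item For a representation $\Pi$ of $G$, the ordinary part $\Ord_P\Pi$ is a smooth representation of $L$. It consists of the vectors in $\Hom_U(C_c^\infty(U,k),\Pi)$ that are finite under the centre of $L$.
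\item For admissible $\tau$, restriction to the functions $C_c^\infty(U,\tau)$ supported on the open cell gives $\Hom_G(\Ind_{\overline P}^G\tau,\Pi)\cong\Hom_L(\tau,\Ord_P\Pi)$.
\item Let $\Pi$ be admissible with $\Ord_P\Pi=0$. Let $z$ be central in $L$ and strictly contracting on $U$, and let $U_0\leq U$ be compact open with $zU_0z^{-1}\subseteq U_0$. Then the Hecke operator $F_z=\sum_{u\in U_0/zU_0z^{-1}}uz$ is locally nilpotent on $\Pi^{U_0}$.
\end{enumerate}

Put $G_\beta=\langle N_\beta,N_{-\beta}\rangle$. A vector of a smooth representation of $G_\beta$ that is fixed by $N_\beta$ is fixed by $G_\beta$. Indeed, it is fixed by some $1\neq\overline n\in N_{-\beta}$, and $N_\beta\overline nN_\beta$ contains a representative of $r_\beta$.

Now let $P=P_{\Delta_P}=L_PU_P$ be standard and let $\sigma$ be a supercuspidal (irreducible, admissible) representation of $L_P$. Put
\[
\Delta_\sigma=\{\beta\in\Delta\setminus\Delta_P\mid T\cap G_\beta\text{ acts trivially on }\sigma\}.
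\]
This set is orthogonal to $\Delta_P$, and $\sigma$ extends to a representation $e(\sigma)$ of $P_{\Delta_P\cup\Delta_\sigma}$ trivial on $U_P$. For $A\subseteq\Delta_\sigma$ put
\[
J_A=\Delta_P\cup(\Delta_\sigma\setminus A),\qquad I_A=\Ind_{P_{J_A}}^Ge(\sigma)\subseteq\Ind_P^G\sigma,\qquad\pi_A=I_A\Big/\sum_{\alpha\in A}I_{A\setminus\{\alpha\}}.
\]
The following is proved in \cite{AHHV} and \cite{AHV} over an algebraically closed field, and in \cite{HV} over any field of characteristic $p$.

\begin{enumerate}[(C1)]
\item The $\pi_A$ are irreducible and admissible. Every irreducible admissible representation arises in this way from a unique triple $(P,\sigma,A)$.
\item The constituents of $I_A$ are the $\pi_{A'}$ with $A'\subseteq A$, each occurring once. A subrepresentation of $\Ind_P^G\sigma$ having $\pi_A$ as a constituent contains $I_A$.
\item As a representation of $L_{J_A}$, $e(\sigma)$ has zero ordinary part for every proper parabolic subgroup. In particular this holds for $\sigma$.
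\end{enumerate}

\begin{rem}
Suppose that $G$ is as in \cite{EZ}, $|\Delta|\geq2$, and $\pi$ is supercuspidal. The kernel $H_0$ of the functional $\ell_\alpha$ of \cite{EZ} is $N_0\cap U_{\{\alpha\}}$. Write a power of $s$ as $zt$, with $t\in T_+$ and $z$ as in (O3) for $P_{\{\alpha\}}$. Since $F_{zt}=F_zF_t=F_tF_z$, the operator $F_s$ is locally nilpotent on $\pi^{H_0}$. So all finitely generated $\Lambda(N_0/H_0)[F_s]$-submodules of $\pi^{H_0}$ are finite, whence $D^\vee_{\xi,\ell_\alpha}(\pi)=0$ and $\fY_{\alpha,\pi}=0$.
\end{rem}

\subsection{Representations without ordinary parts}\label{anord}

\begin{pro}\label{nil}
Let $\pi$ be irreducible and admissible, with $\Ord_P\pi=0$ for all $P\neq G$. Let $\rho_0\neq0$ be a $B$-subrepresentation of $\pi$ and $f\colon\rho_0\to\Pi$ a $B$-equivariant map to a representation of $G$. Then $\rho_0=\pi$ and $f$ is $G$-equivariant.
\end{pro}
\begin{proof}
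Let $\rho\subseteq\pi\oplus\Pi$ be the graph of $f$; it is tight. For $x\in\cW x_0$ put $X_x=\rho(I_1x)^{I_1}$. This is nonzero because $I_1$ is pro-$p$, and it is stable under $\cH_0=k[I/I_1]$. For $x=wx_0$ the Iwahori factorization gives $I_1x\subseteq w\cC$. Thus $X_x\subseteq w\rho$, so $X_x$ injects into $\pi^{I_1}$ and is finite.

It suffices to find a nonzero vector $v$ lying in every $X_x$. Indeed, since $G=I_1\cW B$, such a vector lies in $\bigcap_{g\in G}g\rho$. This intersection is then a $G$-subrepresentation contained in $\rho$ which projects onto $\pi$. So it equals $\rho$, and both claims follow.

For $y$ in the extended affine Weyl group, with a chosen lift to $G$, let $\sT_y$ be the operator $\sum_{h\in I_1yI_1/I_1}h$ on $I_1$-invariants. By Thm.\ 2.2 in \cite{V2} we have $\cH_0\sT_y=\sT_y\cH_0$, and $\cH_0\sT_y\sT_{y'}=\cH_0\sT_{yy'}$ when lengths add. As $k$ has characteristic $p$, we also have $\sT_r^2\in\cH_0\sT_r$ for each simple affine reflection $r$. Let $c$ be an interior point of the alcove of $I$ in the reduced apartment.

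\emph{Step 1. The operator $\sT_y$ kills $\pi^{I_1}$ if $\ell(y)$ is large.} On each extremal ray of each Weyl chamber choose a translation of the form $z=\nu(p)$, with $\nu$ a cocharacter of $S$. Then $\sT_z$ is an operator as in (O3). So there is an $n$ with $\sT_z^n\pi^{I_1}=0$ for all these $z$. Write $yc-c$ as a nonnegative combination of the chosen translations in one chamber. If $\ell(y)$ is large, the coefficient of some $z$ is at least $n$. The value of any affine root at $z^nc$ then lies between its values at $c$ and at $yc$. Hence $\ell(y)=n\ell(z)+\ell(z^{-n}y)$, and $\sT_y\pi^{I_1}=0$.

\emph{Step 2. Moving between the spaces $X_x$.} For a simple affine reflection $r$, let $\gamma_r$ be the nondivisible root in the direction of the gradient of an affine root vanishing on the wall of $r$ and positive at $c$. Draw an arrow $x\to rx$ with label $r$ if $N_{\gamma_r}$ fixes $x$. For $x=wx_0$ this means $w^{-1}\gamma_r<0$. We claim that for such an arrow
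\begin{equation}\label{move}
\sT_rX_x\subseteq X_{rx}\qquad\text{and}\qquad X_x\cap\Ker\sT_r\subseteq X_{rx}.
\end{equation}
We have $I_1=(I_1\cap r^{-1}I_1r)(I_1\cap N_{\gamma_r})$, so $rI_1x\subseteq I_1rx$. Therefore every element of $IrI$ maps $\rho(I_1x)$ into $\rho(I_1rx)$, which gives the first inclusion. Let $h_1,\dots,h_q$ represent $I_1rI_1/I_1$. They lie in distinct cosets of $I$ in the parahoric subgroup $I\cup IrI$, so $h_1^{-1}h_i\in IrI$ for $i>1$. If $\sT_rv=0$ then $v=-\sum_{i>1}h_1^{-1}h_iv$, which gives the second inclusion.

Any point of $\cW x_0$ can be reached from any other along arrows (compare \cite{HST}). Indeed, let $x=wx_0$, and let $y=r_1\cdots r_m$ be a reduced word in the affine Weyl group such that $yc$ lies deep in the $w$-translate of the dominant chamber. An affine root positive at $c$ and negative at $yc$ has gradient negative on that chamber. This says that $w^{-1}r_1\cdots r_{j-1}\gamma_{r_j}<0$ for all $j$. So $r_1,\dots,r_m$ label a path from $x$ to $y^{-1}x$, and the image of $y$ in $\cW$ can be chosen freely.

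\emph{Step 3. A common vector.} Consider the finite set of pairs $(x,v)$ with $0\neq v\in X_x$. Lift an arrow $x\to rx$ to an arrow from $(x,v)$ to $(rx,\sT_rv)$ if $\sT_rv\neq0$, and to $(rx,v)$ otherwise. This makes sense by \eqref{move}. Choose a strongly connected component which no arrow leaves. By Step 2 it contains a closed path whose first coordinate takes every value in $\cW x_0$.

Let $(x,v)$ be any point on this path. Going once round gives $v=hv$, where $h$ is the product of the operators $\sT_r$ that were actually applied. By the relations above, $h^n\in\cH_0\sT_{y_n}$, where $y_0=1$ and $y_{n+1}$ is obtained from $y_n$ by applying $y\mapsto\max(y,ry)$ for each factor $\sT_r$ of $h$ in turn. The image of $v$ in $\pi^{I_1}$ is nonzero, so $\ell(y_n)$ is bounded by Step 1. Hence $y_{n+1}=y_n$ for some $n$, that is, $ry_n<y_n$ for every factor $\sT_r$ of $h$. Then $v=h^nv$ lies in the image of each such $\sT_r$, so $\sT_rv\in\cH_0v$.

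It follows that all vectors on the path lie in $\cH_0v\subseteq X_x$. As $(x,v)$ was any point of the path, they lie in every $X_x$.
\end{proof}

\subsection{The Bruhat filtration}

In this subsection $H$ denotes a subgroup of $N$ which is a product of root groups. For a representation $\varsigma$ of $TH$ let $\cI(H,\varsigma)$ be its compact induction to $B$. We view it as the compactly supported sections of a $B$-equivariant sheaf on $N/H$, with fibre $\varsigma$ at the base point.

\begin{lem}\label{supp}
\begin{enumerate}[$a)$]
\item Let $Y$ be a finite product of spaces $N/H$, with base point $y_0$. Let $\rho$ be a tight subrepresentation of the compactly supported sections of a $B$-equivariant sheaf on $Y$. Then the elements of $W_\rho$ are supported in $N_0y_0$.
\item If $\varsigma$ is irreducible and $\rho\neq0$ is a tight subrepresentation of $\cI(H,\varsigma)$, then $\rho=\cI(H,\varsigma)$, and $\rho$ is irreducible.
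\item Let $\lambda$ be a linear map from $\cI(H,\varsigma)$ to a $k$-vector space. If $\lambda$ is invariant under an open subgroup of a connected algebraic subgroup $R\leq B$, then $R$ fixes each point of the support of $\lambda$ in $N/H$.
\end{enumerate}
\end{lem}
\begin{proof}
Part $a)$ holds because the powers of $s$ contract every compact subset of $Y$ to $y_0$.

In $b)$, the summand $us^mW_\rho$ in \eqref{self} is supported in $uN^{(m)}y_0$. Given a compact open subset of $N/H$, for large $m$ each of these sets is contained in it or disjoint from it. So $W_\rho$, and hence $\rho$, is stable under multiplication by characteristic functions. The image of $\rho$ in each fibre is the whole fibre, as $\varsigma$ is irreducible. Thus $\rho=\cI(H,\varsigma)$. The same applies to any nonzero subrepresentation of $\rho$.

For $c)$, let $\phi$ be a section whose support contains no fixed point of $R$. Take an open pro-$p$ subgroup $R_1\leq R$ fixing $\phi$ and $\lambda$. It is Zariski dense in $R$, so it has no fixed point on the support of $\phi$ either. Partition this support into finitely many compact open sets permuted by $R_1$, so finely that none of them is $R_1$-stable. The sets in one orbit contribute equally to $\lambda(\phi)$, and their number is divisible by $p$. So $\lambda(\phi)=0$.
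\end{proof}

\begin{pro}\label{levi}
Put $H_0=H\cap N_0$ and assume the following.
\begin{enumerate}
\item[$(*)$] If $\nu$ is a dominant cocharacter not centralizing $H$ and $z=\nu(p)$, then $\sum_{h\in H_0/zH_0z^{-1}}hz$ is locally nilpotent on $\varsigma^{H_0}$.
\end{enumerate}
If $\rho=\cI(H,\varsigma)$ is nonzero, tight, and embeds in a representation of $G$, then $H=N\cap L_J$ for some $J\subseteq\Delta$.
\end{pro}
\begin{proof}
We use the modules $\rho(U)$ of Lemma \ref{cosheaf}. Call a compact open $U\subseteq\cC_0$ \emph{split} if $W_\rho=\rho(U)\oplus\rho(\cC_0\setminus U)$, and let $e_U$ be the projection onto the first summand. If $U$ and $U'$ are split, then $e_Ue_{U'}$ is the identity on $\rho(U\cap U')$ and kills $\rho(\cC_0\setminus U')+\rho(U'\setminus U)$. So the split sets form a Boolean algebra. It is stable under $I_1$. By Lemma \ref{supp} $a)$ and \eqref{self}, it contains the preimages of compact open sets under $\cC_0\cong N_0\to N/H$.

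Call two points equivalent if no split set separates them. By compactness, a compact open union of classes is split. The stabilizer $\mathcal G\leq I_1$ of the class of $x_0$ is closed and contains $I_1\cap\overline B$. Its Lie algebra over $\Qp$ contains that of $\overline B$, so it is the Lie algebra of some $\overline P_J$. As $\overline P_J$ is the normalizer of its Lie algebra, $\mathcal G$ is open in $\overline P_J$. The classes are the sets $u(\mathcal G\cap N_0)x_0$ with $u\in N_0$. By the previous paragraph $\mathcal G\cap N_0\subseteq H$, and therefore $N\cap L_J\subseteq H$.

Let $\nu$ be dominant with centralizer $L_J$, and let $z=\nu(p)$. The boxes $uz\cC_0$ are unions of classes, so
\[
W_\rho=\bigoplus_{u\in N_0/zN_0z^{-1}}uzW_\rho .
\]
In particular $\sum_uuz$ is injective on $W_\rho^{N_0}\neq0$. By Lemma \ref{supp} $a)$, evaluation at the base point embeds $W_\rho^{N_0}$ in $\varsigma^{H_0}$. Only the cosets $uzN_0z^{-1}$ meeting $H_0$ contribute to the value of $\sum_uuz\phi$ there, so evaluation carries our operator to the one in $(*)$. Hence $\nu$ centralizes $H$, i.e.\ $H\subseteq L_J$.
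\end{proof}

Fix $(P,\sigma)$ as in section \ref{recall}, and let $\cW^P$ be the set of $w$ with $\Des(w)\cap\Delta_P=\emptyset$. For $w\in\cW^P$ we have $BwP/P=N/N_w$. We put $\rho_w=\cI(N_w,\sigma^w)$, where $\sigma^w(b)=\sigma(w^{-1}bw)$. We call $\Des(w)\cap\Delta_\sigma$ the \emph{type} of $w$. Every element of type $A$ is $\geq w_A$. The element $w^A=w_0w_{J_A}$ has type $A$, and every element whose type is contained in $A$ is $\leq w^A$.

Number the elements $w_1,w_2,\dots$ of $\cW^P$ in any order refining the Bruhat order. Let $\Fil^i$ be the space of functions in $\Ind_P^G\sigma$ vanishing on $Bw_jP$ for all $j<i$. Then $\Fil^i/\Fil^{i+1}=\rho_{w_i}$. In particular each $\rho_w$ is tight. By (C3) and Proposition \ref{nil}, $\sigma$ is irreducible over $B\cap L_P$. So $\rho_w$ is irreducible by Lemma \ref{supp} $b)$.

The next lemma is familiar for generalized Steinberg representations (cf.\ \cite{GK}).

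\begin{lem}\label{gr}
Let $E$ be a $G$-subquotient of $\Ind_P^G\sigma$. The nonzero graded pieces of the induced filtration on $E$ occur at those $w$ whose type $A$ is such that $\pi_A$ is a constituent of $E$. These pieces are the $\rho_w$.
\end{lem}
\begin{proof}
It suffices to treat subrepresentations. The type of $w$ is contained in $A$ exactly when $w$ is minimal in $w\cW_{J_A}$. So for $E=I_A$ the claim follows from the Bruhat decomposition of $G/P_{J_A}$. By induction on $|A|$, the length of $\pi_A$ over $B$ is therefore the number of elements of type $A$. By (C2) a general subrepresentation has at least the asserted graded pieces, and comparing lengths shows that it has no others.
\end{proof}

\begin{pro}\label{top}
Let $w\in\cW^P$ have type $A$, and let $f\colon\rho_w\to\Pi$ be a nonzero $B$-equivariant map to a representation of $G$. Then $w=w^A$, and $f$ extends uniquely to a $G$-equivariant map $I_A\to\Pi$.
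\end{pro}
\begin{proof}
We first check $(*)$ for $H=N_w$. This group is the semidirect product of $H'=N\cap wU_Pw^{-1}$, which acts trivially on $\sigma^w$, and $H''=N\cap wL_Pw^{-1}$. The operator in $(*)$ is $[H'_0:zH'_0z^{-1}]$ times the analogous operator for $H''$. If $\nu$ does not centralize $H'$, this index is zero in $k$. Otherwise $w^{-1}\nu$ is dominant and noncentral for $L_P$, and we conclude by (C3) and (O3).

As $f$ is injective, Proposition \ref{levi} gives $N_w=N\cap L_J$ for some $J$. So $w=w_Jw_0$, and $J^*=w^{-1}J$ is the complement of $\Des(w)$ in $\Delta$. In particular $J^*\supseteq\Delta_P$, so the centre of $L_J$ acts on $\sigma^w$ through the finite field $\operatorname{End}_{L_P}(\sigma)$. We have $\rho_w=C_c^\infty(U_J,\sigma^w)$. By (O1), $f$ corresponds to a $B\cap L_J$-equivariant embedding $f'\colon\sigma^w\to\Ord_{P_J}\Pi$.

For $\beta\in J^*\setminus\Delta_P$ the group $N_{w\beta}$ fixes the image of $f'$, hence so does $G_{w\beta}$. Thus $\beta\in\Delta_\sigma$. It follows that $J^*=J_A$ and $w=w^A$. By (C3) and Proposition \ref{nil}, applied to $L_J$, the map $f'\colon e(\sigma)^w\to\Ord_{P_J}\Pi$ is $L_J$-equivariant. Since $I_A\cong\Ind_{\overline P_J}^Ge(\sigma)^w$, the last claim follows from (O2).
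\end{proof}

We also need to control maps between different cells. Put $\Sigma=\Delta\setminus\Delta_P$, so that $\cW_\Sigma\subseteq\cW^P$.

\begin{lem}\label{dirac}
Let $u\in\cW^P$ and $v\in\cW_\Sigma$, and let $\lambda\colon\rho_u\to\sigma^v$ be nonzero and $TN_v$-equivariant. Then $u\in\cW_\Sigma$, $N_v\subseteq N_u$, and $\lambda$ factors through evaluation at $u$. In particular $\rho_u\cong\rho_v$ only if $u=v$.
\end{lem}
\begin{proof}
The support of $\lambda$ is nonempty, closed and $TN_v$-stable. So it contains the base point $uP$. The group $v(U_P\cap U_\Sigma)v^{-1}$ lies in $N_v$ and acts trivially on $\sigma^v$, so it fixes $uP$ by Lemma \ref{supp} $c)$. Let $y$ be the minimal element of $v^{-1}u\cW_{\Delta_P}$. We have shown that each root in $\Inv(y)$ has support inside $\Delta_P$ or inside $\Sigma$.

We claim that in a reduced word for $y$ the letters from $\Delta_P$ commute with those from $\Sigma$. Otherwise let $r_\beta$ be the first letter not commuting with an earlier letter of the other kind, say with $\beta\in\Delta_P$; the other case is symmetric. The product of the earlier letters is $y_Py_\Sigma$ with $y_P\in\cW_{\Delta_P}$ and $y_\Sigma\in\cW_\Sigma$. Since $-\beta$ is dominant for $\Sigma$, its stabilizer in $\cW_\Sigma$ is generated by simple reflections. So $y_\Sigma\beta=\beta+\delta$ with $\delta\neq0$ a combination of roots occurring in $y_\Sigma$. These are fixed by $y_P$. Thus $y_P\beta+\delta\in\Inv(y)$ has support meeting both sets, a contradiction.

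Hence $y\in\cW_\Sigma\cW_{\Delta_P}$, and so $u\in\cW_\Sigma$. Take a dominant cocharacter $\nu$ with centralizer $L_P$. An open subgroup of the image of $v\nu$ acts trivially on $\sigma^v$. No root of $L_\Sigma$ vanishes on $v\nu$, and $\Inv(u)$ consists of such roots. So the only fixed point of $v\nu$ on $N/N_u$ is the base point. By Lemma \ref{supp} $c)$ this point is the whole support of $\lambda$, and in particular $N_v$ fixes it. For the last assertion, apply this to an isomorphism and to its inverse to get $N_u=N_v$.
\end{proof}

\subsection{Two lemmata on the Bruhat order}

\begin{lem}\label{bruhat}
Let $A,A^\dagger\subseteq\Theta\subseteq\Delta$ with $A\cap A^\dagger=\{\alpha\}$, and let $\Theta'$ be the connected component of $\alpha$ in $\Theta$. Then $w_A\not\leq w_\Theta w_{A^\dagger}$ if and only if $\Theta'\subseteq A$, or $\Theta'\subseteq A^\dagger$, or $\Theta'$ is of type $\mathsf A$ and $A\cap\Theta'$, $A^\dagger\cap\Theta'$ are the two segments joining $\alpha$ to its ends.
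\end{lem}
\begin{proof}
The inequality is symmetric in $A$ and $A^\dagger$. By Deodhar's criterion (Thm.\ 2.6.1 in \cite{BB}) it can be tested in the quotients $\cW_\Theta/\cW_{\Theta\setminus\{\beta\}}$. If $\beta\notin A$ the left side is the smallest coset, and if $\beta\notin A^\dagger$ the right side is the largest. So only $\beta=\alpha$ matters, and we may assume that $\Theta$, $A$ and $A^\dagger$ are connected. Let $x$ be the minimal element of $w_A\cW_{\Theta\setminus\{\alpha\}}$. Then $w_A\leq w_\Theta w_{A^\dagger}$ if and only if $x\leq y$ for some $y\in\cW_\Theta$ with no descent in $A^\dagger$.

Suppose that $A=\{\alpha\}$. If $A^\dagger=\Theta$ there is no such $y$. Otherwise take for $y$ the product of the reflections along a path from $\alpha$ to a root outside $A^\dagger$. The case $A^\dagger=\{\alpha\}$ is symmetric.

Now let both sets have at least two elements. A connected Dynkin diagram has at most one multiple edge or branch node. So, after possibly exchanging $A$ and $A^\dagger$, there is a chain $\alpha_1,\dots,\alpha_i=\alpha$ with simple edges such that $\{\alpha_1,\dots,\alpha_{i-1}\}$ is a component of $\Theta\setminus\{\alpha\}$ and $A=\{\alpha_a,\dots,\alpha_i\}$ with $a<i$. Write $r_j=r_{\alpha_j}$. Then $x=r_ar_{a+1}\cdots r_i$. Put $\Theta_j=\Theta\setminus\{\alpha_1,\dots,\alpha_{j-1}\}$ for $j\leq i$, and $\Theta_{i+1}=A^\dagger\subseteq\Theta_i$. If $y_j\in\cW_{\Theta_j}$ has no descent in $\Theta_{j+1}$, then lengths add in $y=y_1\cdots y_i$, and $y$ has no descent in $A^\dagger$. We obtain $x\leq y$ in each of the following cases.
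\begin{itemize}
\item If $a>1$, take $y_j=r_{j+1}r_j$ for $j<i$, and $y_i=1$.
\item If $A^\dagger\neq\Theta_i$, take $y_j=r_j$ for $j<i$, and $y_i\geq r_i$ as in the previous paragraph.
\item If $\Theta$ is not of type $\mathsf A$, then $\Theta_{i-1}$ contains a diagram of type $\mathsf B_m$, $\mathsf C_m$ or $\mathsf D_m$ whose first two nodes are $\alpha_{i-1}$ and $\alpha_i$. In its Weyl group, the longest element whose only descent is $\alpha_{i-1}$ has a reduced word $r_{i-1}r_i\cdots r_ir_{i-1}$. Take this element for $y_{i-1}$, take $y_j=r_j$ for $j<i-1$, and $y_i=1$.
\end{itemize}
There remains the case $\cW_\Theta=S_{n+1}$, $A=\{\alpha_1,\dots,\alpha_i\}$, $A^\dagger=\{\alpha_i,\dots,\alpha_n\}$. Here $w_A$ maps $\{1,\dots,i\}$ to $\{2,\dots,i+1\}$, whereas $w_\Theta w_{A^\dagger}$ maps $i$ to $1$. So $w_A\not\leq w_\Theta w_{A^\dagger}$.
\end{proof}

The second lemma is a case of the chain property of Bj\"orner and Wachs \cite{BW}. We write $v\lessdot w$ if $v<w$ and $\ell(w)=\ell(v)+1$.

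\begin{lem}\label{chain}
Let $\mathcal D=\{w\mid A'\subseteq\Des(w)\subseteq A''\}$ for some $A'\subseteq A''\subseteq\Delta$. If $u<w$ both lie in $\mathcal D$, then there is a $v\in\mathcal D$ with $u\leq v\lessdot w$.
\end{lem}
\begin{proof}
We use induction on $\ell(w)$ and the lifting property. Write $w=xw_{A'}$ with lengths adding. Then $x\neq1$. For a simple reflection $r$ with $rx<x$ we have $rw\in\mathcal D$, so we may assume that $u\not\leq rw$. Then $ru<u$ and $ru<rw$.

If some $\beta\in A'$ were not a descent of $ru$, we would have $u=(ru)r_\beta\leq rw$. So $ru\in\mathcal D$, and by induction there is a $v'\in\mathcal D$ with $ru\leq v'\lessdot rw$. As $u\not\leq v'$, we have $v:=rv'>v'$ and $u\leq v\lessdot w$. If $v$ had a descent $\beta\notin A''$, then $v=v'r_\beta$, and again $u\leq v'$. Hence $v\in\mathcal D$.
\end{proof}

\subsection{The computation of $\widehat\pi$}

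\begin{df}\label{exc}
Let $\alpha\in A\subseteq\Delta_\sigma$, and let $\Delta'$ be the connected component of $\alpha$ in $\Delta$. We call $\alpha$ \emph{exceptional} for $\pi_A$ if $\Delta'\subseteq\Delta_\sigma$ and one of the following holds:
\begin{enumerate}[$(i)$]
\item $A\cap\Delta'=\Delta'$;
\item $A\cap\Delta'=\{\alpha\}$;
\item $\Delta'$ is of type $\mathsf A$, and $A\cap\Delta'$ is a segment joining $\alpha$ to an end of $\Delta'$.
\end{enumerate}
We write $A_{ex}$ for the set of these roots, and call $\pi_A$ \emph{exceptional} if $A_{ex}\neq\emptyset$.
\end{df}

\begin{thm}\label{irr}
For every irreducible admissible representation $\pi=\pi_A$ we have
\[
\widehat\pi\cong I_A\Big/\sum_{\alpha\in A\setminus A_{ex}}I_{A\setminus\{\alpha\}},
\]
and $\epsilon$ is the natural projection. In particular $\widehat\pi$ has length $2^{|A_{ex}|}$, and $\beta_\pi(\pi^\vee)$ is the smallest nonzero closed $G$-stable submodule of $\fY_\pi(G/B)^b$.
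\end{thm}
\begin{proof}
\emph{Step 1. $\widehat\pi$ is a quotient of $I_A$.} The last nonzero step of the filtration of both $I_A$ and $\pi$ is $\rho_{w^A}$. By Proposition \ref{top} the restriction of $\iota$ to it extends to a map $q\colon I_A\to\widehat\pi$, and by uniqueness $\epsilon q$ is the natural projection. The composite $\pi\to\widehat\pi/q(I_A)$ kills $\rho_{w^A}$. By Lemma \ref{gr} and Proposition \ref{top}, no other graded piece of $\pi$ has a nonzero map to a representation of $G$. So the composite is zero. As $\iota(\pi)$ generates $\widehat\pi$, the map $q$ is onto.

\emph{Step 2. If $\alpha\in A\setminus A_{ex}$, then $q$ kills $I_{A'}$, where $A'=A\setminus\{\alpha\}$.} Suppose not. By (C2), $\widehat\pi$ then maps onto the quotient $E$ of $I_A$ whose constituents are $\pi_{A'}$ and $\pi_A$. So $E$ splits over $B$. Let $e$ be a $B$-equivariant projector of $E$ onto $\pi_{A'}$.

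Apply Lemma \ref{bruhat} with $\Theta=\Sigma$ and $A^\dagger=\Delta_\sigma\setminus A'$. In each of its three cases $\Theta'\subseteq\Delta_\sigma$. As $\Delta_\sigma$ is orthogonal to $\Delta_P$, the set $\Theta'$ would then be a component of $\Delta$, and $\alpha$ would be exceptional. Hence $w_A\leq w_\Sigma w_{A^\dagger}$. These two elements have types $A$ and $A'$. Lemma \ref{chain}, with $A''=A\cup(\Sigma\setminus\Delta_\sigma)$, joins them by a saturated chain of elements of these two types. So there are $w\lessdot w'$ in $\cW_\Sigma$ such that $w$ has type $A$ and $w'$ has type $A'$.

Number $\cW^P$ starting with the elements $<w'$ other than $w$, followed by $w=w_i$ and $w'=w_{i+1}$. By the last assertion of Lemma \ref{dirac}, for $j\leq i+2$ the $B$-representations $\Fil^jE$ and $E/\Fil^jE$ have no common constituent. So $e$ preserves these $\Fil^jE$. By Lemma \ref{gr} we have $\Fil^iE/\Fil^{i+2}E=\Fil^i/\Fil^{i+2}$, and $e$ induces the identity on its subrepresentation $\rho_{w'}$ and zero on its quotient $\rho_w$. We obtain a $B$-equivariant way of extending each $\phi\in\rho_w$ to a locally constant function $\widetilde\phi$ on $BwP\cup Bw'P$.

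The map $\phi\mapsto\widetilde\phi(w')$ is nonzero, since $Bw'P$ is dense in this union. By Lemma \ref{dirac} it has the form $\phi\mapsto\lambda_0(\phi(w))$, and $N_{w'}\subseteq N_w$. The latter inclusion means that $w'=wr_\beta$ for some $\beta\in\Sigma$. For $n\in N_\beta$ we have $wnw^{-1}\in N$ and $n\in U_P$, so
\[
\widetilde\phi(wnr_\beta)=\lambda_0(\phi(wn))=\lambda_0(\phi(w)).
\]
Thus the function $g\mapsto\widetilde\phi(wg)$ on $L_{\{\beta\}}$ is an $N_\beta$-fixed vector in the representation parabolically induced from $\sigma|_T$. It is therefore fixed by $G_\beta$, so $T\cap G_\beta$ fixes $\phi(w)$. As $\phi(w)\in\sigma$ is arbitrary, $\beta\in\Delta_\sigma$. But then $\beta$ belongs to the type $A'$ of $w'$ and not to the type $A$ of $w$, which is absurd.

\emph{Step 3. There are no further relations.} Let $E'$ be the quotient of $I_A$ in the statement. So far we know that $\widehat\pi$ is a quotient of $E'$. Let $\rho_w$ be a graded piece of $E'$ with $w$ not of type $A$. The type of $w$ is contained in $A\setminus\{\alpha\}$ for some $\alpha\in A_{ex}$, so $w\leq w^{A\setminus\{\alpha\}}$. Lemma \ref{bruhat}, with $\Theta=\Delta$ and $A^\dagger=J_{A\setminus\{\alpha\}}$, shows that $w\not\geq w_A$.

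Now number $\cW^P$ so that the elements $\geq w_A$ come last. The corresponding step of the filtration of $E'$ has exactly the graded pieces of type $A$, so it maps isomorphically onto $\pi$. This gives a $B$-equivariant section $\pi\to E'$. By \eqref{univ} it extends to a map $\widehat\pi\to E'$, which is onto by (C2). Comparing lengths we get $\widehat\pi=E'$.

The remaining assertions follow from (C2) and \eqref{hat}, since $\kappa(\pi)$ is the largest proper subrepresentation of $\widehat\pi$.
\end{proof}

\section{The image of $\beta_\pi$}

\subsection{Locally admissible representations}

We can now state our main result.

\begin{thm}\label{main}
For every locally admissible $o$-torsion representation $\pi$ of $G$ there is a natural exact sequence
\[
0\longrightarrow\pi^\vee\overset{\beta_\pi}{\longrightarrow}\fY_\pi(G/B)^b\longrightarrow\kappa(\pi)^\vee\longrightarrow0
\]
of compact $o$-modules with $G$-action, and $\kappa$ is a right exact functor. If $\pi$ has finite length, then $\kappa(\pi)$ is admissible of finite length. If $\pi$ has no exceptional irreducible subquotient, then $\beta_\pi$ is an isomorphism onto $\fY_\pi(G/B)^b$. For irreducible $\pi$ the converse holds as well.
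\end{thm}
\begin{proof}
The sequence comes from Theorem \ref{inj}. By \eqref{univ} the functor $\pi\mapsto\widehat\pi$ is right exact and commutes with filtered colimits. The same holds for $\kappa$, because the decomposition $\widehat\pi=\iota(\pi)\oplus\kappa(\pi)$ is natural.

Every nonzero quotient of $\pi$ contains an irreducible admissible subrepresentation. So $\pi$ is the union of a continuous well-ordered chain with irreducible admissible successive quotients $\pi_i$. It follows that $\kappa(\pi)$ is the union of such a chain whose successive quotients are quotients of the $\kappa(\pi_i)$. All claims now follow from Theorem \ref{irr}.
\end{proof}

\subsection{A criterion for representations of finite length}

Assume that $\Delta$ is nonempty and connected. If $\pi_A$ is exceptional, then $\Delta_\sigma=\Delta$ and $P=B$. So $\tau=e(\sigma)$ is a finite-dimensional irreducible representation of $G$, and $\pi_A=\tau\otimes V_A$. Conversely, every finite-dimensional irreducible $\tau$ is trivial on all root groups and so has the form $e(\sigma)$ with $\Delta_\sigma=\Delta$. By a \emph{twist} we mean a tensor product with such a $\tau$.

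\begin{thm}\label{finlen}
Let $\pi$ be admissible of finite length. Then $\beta_\pi\colon\pi^\vee\to\fY_\pi(G/B)^b$ is an isomorphism if and only if $\pi$ has no exceptional irreducible quotient and no nonzero $G$-equivariant map to a twist of $C^\infty(G/B,k)/k$.
\end{thm}
\begin{proof}
Put $X=C^\infty(G/B,k)/k$. If $\pi$ has an exceptional quotient, then $\kappa(\pi)\neq0$ by right exactness. Suppose that there is a nonzero map $\pi\to\tau\otimes X$. Lift it $B$-equivariantly to the functions in $\tau\otimes C^\infty(G/B,k)$ that vanish at the point $B$. These contain no nonzero $G$-subrepresentation, so the lift is not $G$-equivariant. Hence $\kappa(\pi)\neq0$ by \eqref{univ}.

Conversely, let $\kappa_0$ be an irreducible quotient of $\kappa(\pi)\neq0$. By right exactness it is a quotient of $\kappa(\pi')$ for some constituent $\pi'$ of $\pi$. By Theorem \ref{irr} and (C2) we have $\kappa_0=\tau\otimes V_{A'}$, where $A'=A\setminus\{\alpha\}$ for some $A$ and some $\alpha\in A_{ex}$. So $A'$ is empty, or it is $\Delta\setminus\{\alpha\}$, or $\Delta$ is of type $\mathsf A$ and $A'$ is a segment containing an end.

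\emph{Step 1.} Let $q\colon\widehat\pi\to\kappa_0$ be the $B$-equivariant map that kills $\iota(\pi)$ and is the quotient map on $\kappa(\pi)$. By Frobenius reciprocity it gives a $G$-equivariant map $\widehat\pi\to C^\infty(G/B,k)\otimes\kappa_0$, namely $v\mapsto(gB\mapsto gq(g^{-1}v))$. This sends $\kappa(\pi)$ to constant functions, so it induces a map $\theta\colon\pi\to X\otimes\kappa_0$. If $\theta$ were zero, $q$ would be $G$-equivariant, and hence zero as $\iota(\pi)$ generates $\widehat\pi$. So $\theta\neq0$, and we are done if $A'=\emptyset$. Otherwise let $\pi_1$ be an irreducible quotient of $\theta(\pi)$. We show that $\pi_1$ is exceptional.

\emph{Step 2.} By Lemma \ref{gr}, $X\otimes\kappa_0$ has a finite $B$-stable filtration with graded pieces
\[
C_c^\infty(N/N_u\times N/N_v,k)\otimes\tau,\qquad u\neq1,\quad\Des(v)=A'.
\]
The graded pieces of $\theta(\pi)$ are tight subrepresentations of these. Suppose that the one indexed by $(u,v)$ is nonzero. By Lemma \ref{supp} $a)$ the $N_0$-orbit of the base point has nonempty interior, so it is open. Applying negative powers of $s$, we see that $N$ is transitive on $N/N_u\times N/N_v$. Comparing dimensions gives $\Inv(u)\cap\Inv(v)=\emptyset$. By Lemma \ref{supp} $b)$ our graded piece is $\cI(N_u\cap N_v,\tau)$, and it is irreducible. So every $B$-constituent of $\pi_1$ has this form.

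Take an irreducible $B$-subrepresentation $\cI(H,\tau)$ of $\pi_1$. Condition $(*)$ holds because $H$ acts trivially on $\tau$. By Proposition \ref{levi} we have $H=N\cap L_J=N_{w_Jw_0}$ for some $J$. Proposition \ref{top} and (C2), applied to the pair $(B,\tau|_T)$, now show that $\pi_1\cong\tau\otimes V_{A_1}$ for some $A_1$. Its $B$-constituents are the $\cI(N_w,\tau)$ with $\Des(w)=A_1$.

A nonzero $B$-equivariant map $\cI(H_1,\tau)\to\cI(H_2,\tau)$, followed by evaluation at the base point, is invariant under an open subgroup of $S$. By Lemma \ref{supp} $c)$ its support is the base point of $N/H_1$, which forces $H_2\subseteq H_1$. So $\cI(H,\tau)$ determines $H$. We conclude that every $w$ with $\Des(w)=A_1$ admits a decomposition
\begin{equation}\label{invs}
\Inv(w)=\Inv(u)\sqcup\Inv(v),\qquad u\neq1,\quad\Des(v)=A'.
\end{equation}

\emph{Step 3.} For $w=w_{A_1}$, \eqref{invs} gives $v\in\cW_{A_1}\setminus\{w_{A_1}\}$, so $A'\subsetneq A_1$. If $A'=\Delta\setminus\{\alpha\}$, then $A_1=\Delta$ and we are done.

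Otherwise we may take $\cW=S_{n+1}$ and $A'=\{\alpha_1,\dots,\alpha_i\}$ with $i\geq1$, and we must show that $A_1$ is connected. View $w$ as the word $w(1)\cdots w(n+1)$, so that $\Inv(w)$ is the set of pairs $a<b$ with $b$ preceding $a$. In \eqref{invs} put $m=v(1)\geq2$. The set $\Inv(v)$ contains all pairs $a<m$, and no pair $a<b$ with $b>m$. Thus $m$ precedes $1,\dots,m-1$ in $w$ and follows them in $u$. If some $b>m$ precedes some $a<m$ in $w$, it does so in $u$. It then precedes $m$ in $u$, and hence in $w$. Therefore the letters $1,\dots,m$ occupy consecutive positions in $w$, with $m$ coming first.

Suppose that $A_1$ is not connected. A word with descent set $A_1$ then begins with a maximal decreasing run of length at least two, and has a later such run. The two runs end in local minima and the later one starts at a local maximum. So we may choose $w$ such that the first run ends with $1$, while the later one starts with $n+1$ and ends with $2$. Then $n+1$ lies between $1$ and $2$, which forces $m=n+1=w(1)$. This is false, so $A_1$ is a segment containing $\alpha_1$, and $\pi_1$ is exceptional.
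\end{proof}

\end{document}
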